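# Siblings of binary structures without infinite prime substructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two structures are siblings if each embeds in the other. Hahn, Pouzet and Woodrow proved that a countable cograph has one or infinitely many siblings, and Abdi proved the same for countable $N$-free posets. We prove in ZFC that the number is always $1$, $\aleph_0$ or $2^{\aleph_0}$, as Thomassé conjectured. We also prove the alternative "one or infinitely many" in every cardinality. Both results hold for all structures in a finite binary language that have no infinite prime substructure. For countable cographs we determine when each value occurs.

## 1. Introduction

Embeddings are isomorphisms onto induced substructures. We write $X\le Y$ if $X$ embeds in $Y$. If $X\le Y\le X$, we write $X\equiv Y$ and call $X,Y$ *siblings*. Let $\operatorname{sib}(M)$ be the number of siblings of $M$ up to isomorphism.

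Thomassé conjectured the *trichotomy* $\operatorname{sib}(M)\in\{1,\aleph_0,2^{\aleph_0}\}$ for countable relational structures. The companion statement, for any cardinality, is the *alternative*: $\operatorname{sib}(M)$ is $1$ or infinite. Both fail in general, even for countable posets, by work of Abdi, Laflamme, Tateno and Woodrow [3]. The problem is therefore to find where they hold.

The best previous results in our direction are these.

* Laflamme, Pouzet and Woodrow proved the alternative for all chains and the trichotomy for countable chains [10, Theorem 3.1 and Corollary 3.6]. We call this the *chain theorem*. Abdi [1] extended both statements to direct sums of chains.
* Hahn, Pouzet and Woodrow [6] proved the alternative for *countable* cographs, that is, graphs with no induced four-vertex path. They also proved it for the connected siblings of a countable connected cograph.
* Abdi [2] proved the alternative for *countable* $N$-free posets. He obtained the trichotomy for those that are finite lexicographic sums of chains and antichains, and left the general case open.

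In other directions, the alternative is known for rayless graphs [4] and for countable $\aleph_0$-categorical structures [9].

Section 5 of [6] proposes three extensions: the trichotomy without the continuum hypothesis, the alternative for uncountable cographs, and the passage to binary structures with finitely many finite prime substructures. Our main theorem gives all three, for a larger class.

A *binary structure* has finitely many relations, each of arity at most two. A *module* is a subset whose points are not distinguished by any point outside it. A structure is *prime* if it has at least three points and its only modules are the empty set, the singletons and the whole set. Let $\mathcal K$ be the class of binary structures with no infinite prime induced substructure.

**Theorem 1.1.** *Let $M\in\mathcal K$.*

1. *Whatever the cardinality of $M$, $\operatorname{sib}(M)$ is $1$ or infinite.*
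2. *If $M$ is countable, then $\operatorname{sib}(M)\in\{1,\aleph_0,2^{\aleph_0}\}$.*
3. *If $M$ is countable and $\operatorname{sib}(M)<2^{\aleph_0}$, there are finitely many disjoint modules $Q_1,\dots,Q_r$ such that, up to isomorphism, the siblings of $M$ are exactly the structures obtained by replacing each $Q_i$ by a sibling. Each $Q_i$ is a chain or a direct sum of finite structures of bounded size, in the sense of Section 2.*

Cographs and $N$-free posets have no prime substructure at all [8], so they belong to $\mathcal K$. The class also contains all finite binary structures and is closed under lexicographic sums. Its countable members are therefore not well-quasi-ordered, and the inductions of [2, 6] are unavailable.

Call a graph *basic* if it or its complement has components of bounded finite size.

**Theorem 1.2.** *A countable cograph has at most $\aleph_0$ siblings if it can be partitioned into finitely many basic modules. Otherwise it has $2^{\aleph_0}$ siblings.*

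By [6, Theorem 1.8], a countable cograph has one sibling exactly when it can be partitioned into finitely many modules that are cliques or independent sets. So Theorem 1.2 completes the computation of $\operatorname{sib}$ for countable cographs.

**Theorem 1.3.** *A connected graph $G\in\mathcal K$ has exactly $\operatorname{sib}(G)$ connected siblings. If it has a disconnected sibling, then $\operatorname{sib}(G)\ge 2^{\aleph_0}$.*

Section 3 shows that certain shifts along the modular decomposition produce continuum many siblings. Sections 4–6 describe all siblings when there is no such shift. Two ideas come from [6]: coding a sequence by small modules along a branch, and replacing all copies of a part and its siblings at once. Multiplicity counts like those of Lemma 5.2(c) appear in [1] for sums of chains. The chain theorem is the only result about siblings used in proving Theorem 1.1.

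## 2. Modules

Subsets carry the induced structure. Let $d(x,y)$ be the quantifier-free type of $(x,y)$. It takes finitely many values. The *colour* of $x$ is $d(x,x)$. If $x\ne y$ and $d(x,y)=\alpha$, write $\bar\alpha=d(y,x)$, and call $\alpha$ *symmetric* if $\alpha=\bar\alpha$. We write $d(X,Y)=\alpha$ if $d(x,y)=\alpha$ for all $x\in X$ and $y\in Y$.

A set is *$\alpha$-decomposable* if it splits into nonempty sets $X_1,X_2$ with $d(X_1,X_2)=\alpha$. It is *$\alpha$-uniform* if it has one colour and admits a linear order with $d(x,y)=\alpha$ whenever $x<y$. It is *uniform* if this holds for some $\alpha$.

For asymmetric $\alpha$, an $\alpha$-uniform structure is called a *chain*, and failure of $\alpha$-uniformity is witnessed by at most three points. For symmetric $\alpha$, a *direct sum* $\oplus$ is a disjoint union with value $\alpha$ between different summands.

We use the following standard facts of modular decomposition; see [5] and [6, Section 6.1].

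**(M1)** Intersections and directed unions of modules are modules. So are the union of two intersecting modules, a module of a module, and the preimage of a module under an embedding. Let $\langle X\rangle$ be the least module containing $X$. Then $\langle f\langle X\rangle\rangle=\langle fX\rangle$ for every embedding $f$.

**(M2)** A nonempty module is *strong* if it is comparable under inclusion with every module it meets. Each nonempty $X$ lies in a least strong module $S(X)$. The strong modules of a strong module $A$ are the strong modules of the ambient structure contained in $A$. A *node* is a set $S(x,y)$ with $x\ne y$. Its maximal proper strong submodules, called its *children*, partition it.

**(M3)** For each node, one of the following holds. Either its quotient by its children is prime, and we call it a *prime node*. Or it has some *type* $\alpha$: its children can be linearly ordered so that $d(C,C')=\alpha$ whenever $C<C'$. A node of type $\alpha$ is *constant* if $\alpha$ is symmetric, and *linear* otherwise.

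**(M4)** Every proper submodule of a prime node lies in a child. Thus $\langle X\rangle=S(X)$ whenever $S(X)$ is a prime node. In a member of $\mathcal K$, a prime node has finitely many children, since a transversal of them is prime.

**(M5)** A structure is $\alpha$-decomposable exactly when it is itself a node of type $\alpha$. Its children then form its unique partition into sets that are not $\alpha$-decomposable and can be ordered as in (M3). Every subset that is not $\alpha$-decomposable lies in a child.

In a linear node of type $\alpha$, a *cell* is a maximal interval of singleton children of one colour. The *blocks* are the cells and the non-singleton children. They form a linearly ordered partition of the node. An interval of children is $\alpha$-uniform exactly when it lies in a cell.

Given disjoint nonempty modules $P_i$ of $M$, we can *replace* them by nonempty structures $P_i'$, keeping all relations between different parts. Call the result $M'$. A set $N\subseteq M$ is *saturated* if it contains each $P_i$ that it meets. It then has a counterpart $N'\subseteq M'$. If $P_i'\equiv P_i$ for all $i$, then $N'\equiv N$.

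**Lemma 2.1.** *Suppose that, for each $i$, $P_i$ and $P_i'$ are $\alpha$-decomposable for the same values $\alpha$. Then the same holds for $N$ and $N'$ whenever $N$ is saturated, and $N$ is a strong module if and only if $N'$ is. Every other strong module of $M'$ is a proper strong module of some $P_i'$.*

*Proof.* An $\alpha$-decomposition of $N$ gives one of $N'$. If $P_i$ lies on one side, put $P_i'$ on that side. If $P_i$ meets both sides, it is $\alpha$-decomposable, and we split $P_i'$ by any $\alpha$-decomposition. The converse is symmetric.

Clearly $N$ is a module if and only if $N'$ is. We claim that a nonempty module $N$ fails to be strong exactly when there are $\alpha$ and a nonempty $X$ disjoint from $N$ such that
$$N\text{ is $\alpha$-decomposable},\qquad d(N,X)=\alpha,\qquad N\cup X\text{ is a module}.$$
If these conditions hold and $(N_1,N_2)$ is an $\alpha$-decomposition of $N$, then $N_2\cup X$ is a module overlapping $N$. Conversely, let a module $K$ overlap $N$, and put $X=K\setminus N$. For $a\in N\setminus K$, $b\in N\cap K$ and $c\in X$ we have $d(a,b)=d(a,c)=d(b,c)$. This value is therefore independent of $a,b,c$, which proves the claim.

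If $N$ is saturated, we may enlarge $X$ by all the $P_i$ that it meets. So the criterion transfers between $N$ and $N'$. The last assertion holds because a strong module is comparable with each $P_i'$ that it meets. ∎

For distinct $u,v,z$, call $\{u,v\}$ a *barrier over $z$* if neither $d(u,z)=d(v,z)$ nor $d(u,z)=d(z,v)=d(u,v)$ holds. In a graph, this means that exactly one of $u,v$ is adjacent to $z$.

**Lemma 2.2.** *Let $K\subsetneq N$ be modules and let $z\in K$.*

(a) *If $N\setminus K$ contains a barrier over $z$, there is a strong module $A$ with $K\subsetneq A\subseteq N$.*

(b) *If there is a strong module $B$ with $K\subsetneq B\subsetneq N$, then $N\setminus K$ contains a barrier over $z$.*

*Proof.* (a) Let $\{u,v\}$ be the barrier. The nodes $S(u,z)$ and $S(v,z)$ are comparable and properly contain $K$. If they differ, the smaller omits $u$ or $v$, so it lies in $N$. Suppose both equal $A$. If $A$ had a type, $u$ and $v$ would lie on the same side or on opposite sides of the child containing $z$. Both are excluded for a barrier. So $A$ is a prime node, and $A=\langle u,z\rangle\subseteq N$.

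(b) Choose $u\in B\setminus K$. Put $\alpha=d(u,z)$ and $F=\{w\in N\setminus K:d(w,z)=\alpha\}$. If there is no barrier, then $d(F,N\setminus F)=\alpha$, so $F$ and $N\setminus F$ are modules. The strong module $B$ meets both, hence contains both, a contradiction. ∎

**Lemma 2.3.** *Let $f$ be a self-embedding of $M\in\mathcal K$, and let $A$ be a strong module.*

(a) *Either $f^{-1}(S(fA))=A$, or $S(fA)$ is a prime node.*

(b) *If $A$ is a prime node and $S(fA)=A$, then $f$ maps each child of $A$ into a child and induces a permutation of the children.*

(c) *If $S(fA)=A$, then $f^{-1}(A)=A$.*

*Proof.* (a) Put $B=S(fA)$, and suppose $x\notin A$ and $fx\in B$. For $z\in A$ we have $A\subseteq\langle x,z\rangle$, since $A$ is strong. Hence $fA\subseteq S(fx,fz)\subseteq B$, and $B$ is a node. If $B$ has a type, it splits into two modules that both meet $fA$. Their preimages meet $A$ without containing it, so both lie in $A$. This contradicts $x\notin A$.

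(b) The preimage in $A$ of any child is a proper submodule, so it lies in one child. Thus the images of distinct children meet disjoint nonempty sets of children. There are finitely many children, so the assertion follows.

(c) Suppose $x\notin A$ and $fx\in A$. By (a), $A$ is a prime node. Let $C$ be the child containing $fx$. The function $d(fx,\cdot)$ is constant on $fA$, which meets every child by (b). Hence $A\setminus C$ is a module, contradicting (M4). ∎

## 3. Ladders give continuum many siblings

Let $(N_k)_{k\ge0}$ be a strictly increasing or strictly decreasing sequence of nonempty modules of $M$. Its *layers* are $L_k=N_k\triangle N_{k+1}$. For $x\in L_k$ put $\delta(x)=d(x,N_k\cap N_{k+1})$. The sequence is a *ladder* if there are embeddings $f_k:L_k\to L_{k+1}$ preserving $\delta$. For example, this holds if a self-embedding $f$ satisfies $f^{-1}(N_{k+1})=N_k$ for all $k$.

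We use two kinds of ladder.

* A ladder is *vertical* if $L_0$ contains a barrier over a point of $N_0\cap N_1$.
* A ladder is *horizontal* if it is decreasing and, for some asymmetric $\alpha$, we have $d(M\setminus N_k,N_k)=\alpha$ for all $k$, while $L_0$ is not $\alpha$-uniform.

For a strictly increasing $\sigma:\mathbb N\to\mathbb N$, let $g_\sigma$ map $L_k$ into $L_{\sigma(k)}$ by composing the $f_j$, and let it fix all other points. This is a self-embedding. Indeed, the value from $x\in L_k$ to a layer further inside, or to $\bigcap N_j$, is $\delta(x)$, and $\bigcup N_j$ is a module. Consequently:

$$\text{Deleting points of the layers gives a sibling if infinitely many layers stay intact.}\tag{3.1}$$

**Proposition 3.1.** *A binary structure with a vertical or horizontal ladder has at least $2^{\aleph_0}$ siblings.*

Coding a sequence along one ladder is not enough, because the structure might already contain every code elsewhere. We will define canonical places for codes and rewrite all of them at once.

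### Rays

A *descending ray* is a strictly decreasing sequence $(A_n)$ of strong modules, each with at least two points, such that:

* no strong module lies strictly between consecutive terms;
* no *step* $R_n=A_n\triangle A_{n+1}$ contains an infinite nested family of strong modules.

An *ascending ray* is defined in the same way, with an increasing sequence. If $M$ itself is a linear node of type $\alpha$, an *$\alpha$-ray* is a sequence $(R_n)$ of blocks of $M$ in which $R_{n+1}$ immediately follows $R_n$. Its steps are the $R_n$. The *support* of a ray is the union of its steps. Tails of rays are rays.

**Lemma 3.2.** *Two descending rays, two ascending rays, or two $\alpha$-rays have either a common tail or disjoint supports.*

*Proof.* This is clear for $\alpha$-rays. For the other kinds we use the following observation. A strong module properly contained in the larger of $A_n,A_{n+1}$ lies either in the smaller one or in $R_n$. Suppose the supports of $(A_n)$ and $(A_n')$ share a point $x$.

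For descending rays, assume by symmetry that $A_0'\subseteq A_0$. There is a largest $n$ with $A_0'\subseteq A_n$. Since $A_0'$ contains an infinite nested family, the observation gives $A_0'=A_n$. Applied to both rays, it then gives $A_1'=A_{n+1}$, and so on.

For ascending rays, the terms containing $x$ are nested. Suppose some $A_n$ contains every $A_m'$, and take $n$ least. Then $n\ge1$, since $x\notin A_0$. The observation gives $A_m'\subseteq R_{n-1}$ for all large $m$, which is impossible. By symmetry, each term of either ray lies in a term of the other. Neither ray skips a strong module, so they have a common tail. ∎

To *resize* is to replace disjoint uniform modules of size $2$ or $3$ by uniform modules of size $2$ or $3$ with the same colours and values. The proper strong modules of a uniform structure are singletons. So, by Lemma 2.1, resizing induces a bijection on strong modules with at least two points, preserving inclusion and disjointness. If $M$ is a linear node, each resized module lies in a block, and the blocks also correspond in order. Hence **resizing induces a bijection on the rays of each kind.**

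### Proof of Proposition 3.1

**Step 1: thinning the ladder.** Choose a finite $F_0\subseteq L_0$ that is a barrier in the vertical case and is not $\alpha$-uniform in the horizontal case. Choose $a_0\in L_0$. Let $F_k$ and $a_k$ be their images in $L_k$. Obtain $M^*$ by reducing the layers $L_{6j},\dots,L_{6j+5}$, for every $j$, to
$$L_{6j},\quad F_{6j+1},\quad\{a_{6j+2}\},\quad\varnothing,\quad\{a_{6j+4}\},\quad F_{6j+5}.$$
By (3.1), $M^*\equiv M$. Write $N_k^*$ and $L_k^*$ for the traces on $M^*$. Each $Z_j=\{a_{6j+2},a_{6j+4}\}$ is a uniform module of $M^*$, and restoring $a_{6j+3}$ resizes it.

We may assume the following for every set $\Lambda=L_0^*\cup\dots\cup L_r^*$.

> **(F)** In the vertical case, no infinite strictly monotone sequence $(B_n)$ of strong modules of $M^*$ has all its differences $B_n\triangle B_{n+1}$ in $\Lambda$. In the horizontal case, $\Lambda$ meets only finitely many blocks of $M^*$.

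To see this, suppose (F) fails for $\Lambda$. By (3.1), deleting any part of $\Lambda$ leaves a sibling.

In the vertical case, Lemma 2.2(b) gives a barrier in each $B_{2n}\triangle B_{2n+2}$, over a point of the smaller module. Infinitely many of these three-point configurations have the same quantifier-free type. Keep their barriers and delete the rest of $\bigcup_n(B_n\triangle B_{n+1})$. The retained barriers are the layers of a vertical ladder.

In the horizontal case, $\Lambda$ contains a strictly monotone sequence of blocks $(Q_n)$. The interval from $Q_{2n}$ to $Q_{2n+1}$, ends included, is not $\alpha$-uniform, so it contains a witness with at most three points. Keep infinitely many isomorphic witnesses and delete the rest of $\Lambda$. They are the layers of a horizontal ladder for $\alpha$ or $\bar\alpha$.

In either case, a sibling has a ladder of the same kind with finite layers. Starting again from that ladder makes (F) automatic.

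**Step 2: finding a ray.** We claim that $M^*$ has a ray whose support contains $L_k^*$ for all $k\ge6$, and in which each $Z_j$ lies in a step contained in the finite set
$$E_j=L_{6j+1}^*\cup\dots\cup L_{6j+5}^*.$$

In the vertical case, consider the strong modules of $M^*$ with at least two points that lie, inclusively, between $N_0^*$ and some $N_k^*$. They are nested. By Lemma 2.2(a), one lies between $N_k^*$ and $N_{k+1}^*$ whenever $k\equiv1,5\pmod6$. By (F), only finitely many lie between $N_0^*$ and a given $N_k^*$. They can therefore be listed as a sequence in the direction of the ladder, and (F) shows that it is a ray. No term splits the module $Z_j$. The terms obtained for $k=6j+1$ and $k=6j+5$ confine the step containing $Z_j$ to $E_j$.

In the horizontal case, each $L_k^*$ is an interval of children of $M^*$, and $Z_j$ lies in a cell. This cell contains neither all of $F_{6j+1}$ nor all of $F_{6j+5}$, so it lies in $E_j$. By (F), these cells and the blocks between them form an $\alpha$-ray. This proves the claim.

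From now on, "ray" means a ray of the kind just found. Let $(R_n)$ be the steps of our ray, and let $I$ be the infinite set of indices of the steps containing $Z_1,Z_2,\dots$. Define cardinals
$$t_n=|R_n|-2\quad(n\in I),\qquad t_n=|R_n|\quad(n\notin I).$$

**Step 3: rewriting all codes.** A *marked ray* in a structure is a ray with steps indexed as $(T_n)_{n\ge m}$ for some $m$, together with uniform modules $K_n\subseteq T_n$ of size $2$ or $3$ for $n\in I$, $n\ge m$, such that:

(i) $|T_n\setminus K_n|=t_n$ for $n\in I$, and $|T_n|=t_n$ for $n\notin I$;

(ii) the structure obtained by resizing all the $K_n$ to size $3$ embeds in the one obtained by resizing them all to size $2$, by a map fixing every point outside the support.

Our ray, with the modules $Z_j$ for $j\ge1$, is marked. For (ii), use $g_\sigma$ with $\sigma(k)=k$ for $k<6$ and $\sigma(k)=6k$ otherwise.

A marked ray stays marked when its own $K_n$ are resized. It also stays marked when modules outside its support are resized. Indeed, such resizing does not change the set of ways in which outside points relate to the support.

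Choose a maximal family of marked rays of $M^*$, no two with a common tail. Their supports are disjoint by Lemma 3.2. For $\eta\in\{2,3\}^I$, obtain $M_\eta$ by resizing $K_n$ to size $\eta(n)$ in every chosen ray.

We check that $M_\eta\equiv M$. Let $M^-\subseteq M^+$ be the structures given by the constant functions $2$ and $3$. For each chosen ray $\rho$, condition (ii) gives a self-embedding $g_\rho$ of $M^+$. It fixes all points outside the support of $\rho$, and it maps that support into its trace on $M^-$. For $x,y$ in the supports of distinct chosen rays $\rho,\tau$,
$$d(g_\rho x,g_\tau y)=d(x,g_\tau y)=d(x,y).$$
So the $g_\rho$ combine into an embedding $M^+\to M^-$. Both $M^*$ and $M_\eta$ lie between $M^-$ and $M^+$ under embeddability, so they are siblings.

Every marked ray of $M_\eta$ has a common tail with a chosen ray. Otherwise its support would avoid all the resized modules, by Lemma 3.2. It would then give a marked ray of $M^*$ contradicting maximality.

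Let $s^\eta_n=t_n+\eta(n)$ for $n\in I$, and $s^\eta_n=t_n$ otherwise. We have shown that $M_\eta$ has marked rays, and that the sequence of step sizes of each one has a common tail with $s^\eta$. Thus $M_\eta\cong M_\xi$ implies that $s^\eta$ and $s^\xi$ agree after deleting a finite initial segment from each. For fixed $\eta$, only countably many $\xi$ satisfy this. Hence the $M_\eta$ represent $2^{\aleph_0}$ isomorphism types. ∎

## 4. Tame structures

Call $M\in\mathcal K$ *tame* if no sibling of $M$ has a vertical ladder. By Proposition 3.1, $M$ is tame whenever $\operatorname{sib}(M)<2^{\aleph_0}$. Siblings of a tame structure are tame. So are its modules, since a sibling of a module can be substituted for that module.

**Lemma 4.1.** *Let $f$ be a self-embedding of a tame structure, and let $A$ be a strong module with $fA\cap A\ne\varnothing$. Then $S(fA)=A$ and $f^{-1}(A)=A$.*

*Proof.* By Lemma 2.3(c), it suffices to prove the first equality. Put $H_n=\langle f^nA\rangle$ and $B_n=S(f^nA)$. The module $H_1$ meets $A=H_0$, so the two are comparable. Since $H_{n+1}=\langle fH_n\rangle$, both $(H_n)$ and $(B_n)$ are monotone. Suppose $B_1\ne A$. Then either they decrease and $B_1\subsetneq A$, or they increase and $A\subsetneq H_1$.

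*The sequence $(B_n)$ is strictly monotone.* Suppose $B_n=B_{n+1}=B$, where $n\ge1$. In the decreasing case, $f^{n+1}A\subseteq f^nB_1\subseteq f^nA$. So $S(f^nB_1)=B$, although $f^{-n}(B)\supseteq A\supsetneq B_1$. In the increasing case, $S(f^nA)=B$, although $f^{-n}(B)$ contains $fA\not\subseteq A$.

In both cases Lemma 2.3(a) shows that $B$ is a prime node. By (M4), $H_n=H_{n+1}=B$, so $\langle fB\rangle=B$. By Lemma 2.3(b), $f$ permutes the children of $B$, and so does $f^n$. In the decreasing case, Lemma 2.3(c) now gives $A\subseteq f^{-n}(B)=B$, which is false. In the increasing case, $A$ lies in a child of $B$. Then so does $f^nA$, contradicting $S(f^nA)=B$.

*There is a vertical ladder.* Put
$$N_k=\bigcup_{n\ge0}f^{-n}(H_{k+n}).$$
This is an increasing union of modules. The sequence $(N_k)$ is monotone, and $f^{-1}(N_{k+1})=N_k$.

For $k\ge1$, write $\{j,l\}=\{k-1,k+1\}$ with $B_j\subsetneq B_k\subsetneq B_l$. The module $H_k$ meets $B_j$ and is not contained in it. Hence $B_j\subseteq H_k\subseteq N_k$. Each module $f^{-n}(H_{k+n})$ meets $B_l$. It does not contain $B_l$, because $f^nB_l\supseteq f^{l+n}A$ and $f^{l+n}A\not\subseteq B_{k+n}$. So it lies in $B_l$.

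Thus $N_k$ lies between $B_{k-1}$ and $B_{k+1}$. In particular, $B_{k+2}$ lies strictly between $N_k$ and $N_{k+4}$. By Lemma 2.2(b), the sequence $(N_{4k+1})_{k\ge0}$, with the map $f^4$, is a vertical ladder. This contradicts tameness. ∎

Call a structure *bad* if it has a sibling not isomorphic to it. Bad structures are infinite. For a strong module $A$ of $M$, let $[A]$ be the set of strong modules of $M$ that are siblings of $A$.

**Lemma 4.2.** *Let $M$ be tame and let $A$ be a strong module.*

(a) *$A$ embeds in none of its proper strong modules. In particular, the members of $[A]$ are pairwise disjoint.*

(b) *All siblings of $M$ are $\alpha$-decomposable for the same values $\alpha$. Hence Lemma 2.1 applies whenever modules of $M$ are replaced by siblings.*

(c) *If each $P\in[A]$ is replaced by a sibling $P'$, the $P'$ are exactly the strong modules of the result that are siblings of $A$.*

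(d) *$\operatorname{sib}(A)\le\operatorname{sib}(M)$. If $A$ is bad and $n\le|[A]|$ is finite, then $n<\operatorname{sib}(M)$.*

(e) *If $f$ is a self-embedding and $p\ge1$ is least with $f^pA\subseteq A$, then $p\le|[A]|$.*

*Proof.* (a) Extend an embedding of $A$ into a strong module $B\subsetneq A$ by the identity outside $A$. This contradicts Lemma 4.1 for $B$.

(b) Suppose one sibling is $\alpha$-decomposable and another is not. By (M5), the first embeds in one of its own children, contradicting (a). The second sentence follows because modules of $M$ are tame.

(c) By Lemma 2.1, the saturated strong modules correspond, and corresponding ones are siblings. Any other strong module of the result lies properly in some $P'$, so it is not a sibling of $A$ by (a).

(d) Replace all members of $[A]$ by one sibling $A'$ of $A$. By (c), the result determines $A'$ up to isomorphism. For the second assertion, take $A'\not\cong A$. For $0\le j\le n$, replace exactly $j$ members by $A'$ and all others by $A$. By (c), the result determines $j$.

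(e) Put $A_i=S(f^iA)$ for $0\le i<p$. We claim that $f^{p-i}A_i\subseteq A$. If $A_i$ is a prime node, then $A_i=\langle f^iA\rangle$, so $f^{p-i}A_i\subseteq\langle f^pA\rangle\subseteq A$. Otherwise $f^{-i}(A_i)=A$ by Lemma 2.3(a). Since $f^pA_i$ meets $A_i$, Lemma 4.1 gives $f^pA_i\subseteq A_i$, and the claim again follows.

So every $A_i$ belongs to $[A]$. If $A_i=A_j$ with $i<j$, then $f^{p-j+i}A\subseteq A$, contradicting the choice of $p$. ∎

## 5. Linear and constant nodes

In this section, $A\in\mathcal K$ is itself a node and $\operatorname{sib}(A)<2^{\aleph_0}$. Let $f$ be a self-embedding of $A$. By Lemma 4.1, Lemma 2.3(b) and (M5), it maps each child $C$ into a child $\varphi(C)$.

If $\varphi^n(D)=D$, Lemma 4.1 gives $f^{-n}(D)=D$. So no child outside a cycle of $\varphi$ is mapped into that cycle. Therefore:

$$\text{Either $C$ lies on a cycle of $\varphi$, or $C,\varphi C,\varphi^2C,\dots$ are distinct.}\tag{5.1}$$

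**Lemma 5.1.** *Suppose $A$ is linear.*

(a) *Every self-embedding of $A$ maps each block into itself.*

(b) *If the blocks are replaced by siblings, these siblings are the blocks of the result. Two such results are isomorphic only if all corresponding blocks are isomorphic.*

*In particular, $\operatorname{sib}(Q)\le\operatorname{sib}(A)$ for each block $Q$, and only finitely many blocks are bad.*

*Proof.* (a) Let $A$ have type $\alpha$. The map $\varphi$ is weakly increasing. Suppose $\varphi C\ne C$. Replacing $\alpha$ by $\bar\alpha$ if necessary, (5.1) gives $C<\varphi C<\varphi^2C<\cdots$.

Let $N_k$ be the union of the children $D$ such that $\varphi^nD\ge\varphi^{n+k}C$ for some $n\ge0$. These are decreasing final segments. We have $f^{-1}(N_{k+1})=N_k$ and $\varphi^kC\subseteq N_k\setminus N_{k+1}$.

If $N_0\setminus N_2$ were not $\alpha$-uniform, $(N_{2k})$ would be a horizontal ladder, contrary to Proposition 3.1. So this interval lies in a cell, which contains both $C$ and $\varphi C$.

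(b) The first assertion follows from Lemma 4.2(b) and (M5). Let $h:A'\to A''$ be an isomorphism between two results. Compose it with blockwise embeddings $A\to A'$ and $A''\to A$. By (a), $h$ sends a point of each block into the corresponding block. An isomorphism maps blocks onto blocks, so corresponding blocks are isomorphic. ∎

Now let $A$ be constant of type $\alpha$. Its children are the components of the graph of pairs with $d(x,y)\ne\alpha$. The word "connected" refers to this graph.

Call a child $C$ *recurrent* if there are distinct children $C_0,C_1,\dots$ with $C\le C_0\le C_1\le\cdots$. Let $U=U(A)$ be the union of the recurrent children. A child is recurrent exactly when it embeds in $U$. Every connected $D\le U$ embeds in infinitely many components of $U$. Shifting along an increasing sequence of components shows that $U\oplus D\equiv U$.

**Lemma 5.2.** *Suppose $A$ is constant.*

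(a) *Every self-embedding maps $U$ into $U$. Every child not on a cycle of $\varphi$ lies in $U$.*

(b) *Replacing $U$ by non-isomorphic siblings gives non-isomorphic results. In particular, $\operatorname{sib}(U)\le\operatorname{sib}(A)$.*

(c) *If $\operatorname{sib}(A)$ is finite, the components of $U$ are finite and $\operatorname{sib}(U)=1$.*

(d) *If $A$ is countable, the components of $U$ have bounded finite size, $\operatorname{sib}(U)\le\aleph_0$, and only finitely many children of $A$ are bad.*

*Proof.* (a) If $C$ lies on a cycle, then $\varphi C\equiv C$. Otherwise both $C$ and $\varphi C$ are recurrent, by (5.1).

(b) The substituted sibling is the union of those components of the result that embed in $U$.

(c) Let $\mathcal D$ be the set of isomorphism types of nonempty finite connected substructures of $U$, ordered by embeddability. Let $D\in\mathcal D$. Every sibling of $U$ has infinitely many components isomorphic to $D$. Otherwise, adding copies of $D$ one at a time would give infinitely many siblings.

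Let $m(D)$ be the infinite number of such components in $U$, and put $m^+(D)=\sum_{D<E\in\mathcal D}m(E)$. We claim that
$$m^+(D)<m(D).\tag{5.2}$$
For each $E>D$, map the components of type $E$ injectively into themselves, leaving $m(E)$ of them unused. If (5.2) failed, the unused components could receive all components of type $D$. This would give a sibling with no component of type $D$, a contradiction.

By (5.2), $m$ strictly decreases along strictly increasing sequences in $\mathcal D$. So there is no infinite such sequence, and all components of $U$ are finite.

Let $U'\subseteq U$ be a sibling. By (5.2), the components of $U$ whose types are strictly above $D$ contain fewer than $m(D)$ points in total. An embedding $U\to U'$ must therefore map $m(D)$ components of type $D$ onto components of $U$ of type $D$. The same bound shows that $U'$ has at most $m(D)$ components of that type. All multiplicities agree, so $U'\cong U$.

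(d) Suppose the components of $U$ are not of bounded finite size. For $n\ge1$, choose connected $D_n\le E_n\le U$ with $|D_n|=2n$ and $|E_n|=2n+1$. Enlarge every component isomorphic to some $D_n$ to $E_n$. Then, for a given set $Y$ of positive integers, add one component $D_n$ for each $n\in Y$.

The result contains $U$. It also embeds in $U$, since each of its countably many components embeds in infinitely many components of $U$. Its isomorphism type determines $Y$. This gives $2^{\aleph_0}$ siblings of $U$, contradicting (b). So the sizes are bounded, and $U$ has only countably many substructures up to isomorphism.

A bad child is infinite, hence not recurrent. It is therefore a sibling of only finitely many children. If infinitely many children were bad, we could choose bad children $C_n$, no two of them siblings. For $n\in Y$, replace $C_n$ by a non-isomorphic sibling, which is connected by Lemma 4.2(b). The finite number of components isomorphic to $C_n$ drops by one exactly when $n\in Y$. This again gives $2^{\aleph_0}$ siblings, a contradiction. ∎

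## 6. Proof of Theorem 1.1

Throughout this section we assume:

> **(H)** $M\in\mathcal K$, and either $\operatorname{sib}(M)$ is finite, or $M$ is countable and $\operatorname{sib}(M)<2^{\aleph_0}$.

Then $M$ is tame. By Lemma 4.2(d), (H) passes to strong modules, so Section 5 applies to every node.

The *loose parts* of $M$ are the infinite cells of its linear nodes and the nonempty sets $U(A)$ of its constant nodes. Each is an infinite module and a union of finite children of its node. Distinct loose parts are therefore disjoint. The chain theorem and Lemmas 5.1 and 5.2 give, for every loose part $Q$,
$$\operatorname{sib}(Q)\le\aleph_0,\qquad\text{and}\qquad\operatorname{sib}(Q)=1\ \text{ if $\operatorname{sib}(M)$ is finite}.\tag{6.1}$$

**Lemma 6.1.** *Only finitely many loose parts are bad. There is an integer $b$ such that $|[A]|\le b$ for every bad strong module $A$.*

*Proof.* If $\operatorname{sib}(M)$ is finite, use (6.1) and Lemma 4.2(d). So assume that $M$ is countable. By (M4) and Section 5, every node has only finitely many bad children.

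**Step 1: $[A]$ is finite for every bad strong module $A$.** Suppose $P_0,P_1,\dots$ are distinct members of $[A]$. They are disjoint, so each *join* $J_{ij}=S(P_i\cup P_j)$ is a node. For $i<j<k$, two of $J_{ij},J_{ik},J_{jk}$ coincide and contain the third. By Ramsey's theorem, we may assume that the same pattern occurs for all triples.

The pattern $J_{ik}\subsetneq J_{ij}=J_{jk}$ is impossible, as it gives $J_{02}=J_{23}=J_{12}\supsetneq J_{02}$. If all three joins coincide, the $P_i$ lie in distinct children of one node. These children are bad by Lemma 4.2(d), which is also impossible.

So there is a strictly monotone sequence of nodes $(B_n)$ such that either $J_{ij}=B_i$ for all $i<j$, or $J_{ij}=B_j$ for all $i<j$. By Lemma 4.2(a), no two $B_n$ are siblings.

Choose $A'\equiv A$ with $A'\not\cong A$. For an infinite $Y\subseteq\mathbb N$, replace $P_n$ by $A'$ for $n\in Y$, and replace all other members of $[A]$ by $A$. By Lemma 4.2(c), the strong modules isomorphic to $A'$ in the result are exactly those indexed by $Y$. By Lemma 2.1, their pairwise joins are siblings of the corresponding $J_{ij}$. The isomorphism type of the result therefore determines $Y\setminus\{\min Y\}$. This gives $2^{\aleph_0}$ siblings, contrary to (H).

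**Step 2: there are only finitely many bad loose parts, and there is no infinite disjoint family of bad strong modules.** Suppose $(P_n)$ is an infinite disjoint family of either kind. Choose $P_n'\subseteq P_n$ with $P_n'\equiv P_n$ and $P_n'\not\cong P_n$. For $Y\subseteq\mathbb N$, obtain the sibling $M_Y\subseteq M$ by replacing $P_n$ with $P_n'$ for $n\in Y$. We claim that
$$M_Y\not\cong M_{Y\cup\{n\}}\qquad(n\notin Y).\tag{6.2}$$

For a family of strong modules, put $B=P_n$. For a family of loose parts, let $B$ be the node of $P_n$. In both cases $B$ is saturated, so its counterpart $B_Y$ is strong in $M_Y$.

We have $B_Y\not\cong B_{Y\cup\{n\}}$. This is clear in the first case. In the second, every other $P_m$ meeting $B$ lies in a child of $B$ or is another cell of $B$. So $P_n$ is still a loose part of the node $B_Y$, and Lemma 5.1(b) or 5.2(b) applies.

Thus $B_Y$ is bad, and Step 1, applied to $M_Y$, shows that $[B_Y]$ is finite. By Lemma 4.2(c), passing to $M_{Y\cup\{n\}}$ lowers by one the finite number of strong modules isomorphic to $B_Y$. This proves (6.2).

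The relation $M_Y\cong M_Z$ is an analytic equivalence relation on $2^{\mathbb N}$, so it and its classes have the Baire property. A non-meagre class would be comeagre in some basic open set. Flipping a coordinate not fixed by that open set is a homeomorphism of it. The class would therefore contain two sets differing in exactly one element, contradicting (6.2).

So all classes are meagre, and the relation is meagre by the Kuratowski–Ulam theorem. By Mycielski's theorem, a meagre equivalence relation on $2^{\mathbb N}$ has $2^{\aleph_0}$ classes. (For these results see [7, 21.6, 8.41 and 19.1].) This contradicts (H).

**Step 3: a uniform bound.** Call a subset of $M$ *rich* if it contains arbitrarily large finite disjoint families of bad strong modules. Suppose $X$ is rich, and choose disjoint bad strong modules $B_1,B_2\subseteq X$. In any disjoint family of strong modules, at most two members contain $B_1$ or $B_2$. Each remaining member misses at least one of $B_1,B_2$. Hence $X\setminus B_1$ or $X\setminus B_2$ is rich.

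If $M$ were rich, iterating this would contradict Step 2. So disjoint families of bad strong modules have bounded size. This applies in particular to the families $[A]$ with $A$ bad. ∎

**Lemma 6.2.** *Up to isomorphism, every sibling of $M$ is obtained by replacing the bad loose parts by siblings.*

*Proof.* Take the sibling to be a subset $M'\subseteq M$, and let $f:M\to M'$ be an embedding. Put $g=f^{b!}$, with $b$ as in Lemma 6.1. Call a set *invariant* if $g$ maps it into itself. By Lemma 4.2(e), a bad strong module that is mapped into itself by some positive power of $f$ is invariant.

Let $x\in M\setminus M'$. Then $gx\ne x$, and the node $A_x=S(x,gx)$ is invariant by Lemma 4.1. Its child $C$ containing $x$ is not invariant. We define an infinite module $Q_x\ni x$ in two cases.

* Suppose $g^pC\subseteq C$ for some $p\ge1$, as is always true when $A_x$ is a prime node. Then $C$ is not bad. Since $g^pC\subseteq C\cap M'$, we get $C\cap M'\cong C$. As $x\notin M'$, the child $C$ is infinite. Put $Q_x=C$.
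* Otherwise, (5.1) and Lemmas 5.1(a) and 5.2(a) show that $C$ lies in an invariant loose part of the node $A_x$. Call it $Q_x$. Then $Q_x\cap M'\equiv Q_x$.

Any two modules $Q_x,Q_y$ are equal or disjoint. This is clear if $A_x$ and $A_y$ are disjoint. It holds if $A_x=A_y$, because loose parts contain no infinite child. If $A_y\subsetneq A_x$, the child of $A_x$ containing $A_y$ is infinite, and it is invariant by Lemma 4.1. In either of the two cases above, this child is disjoint from $Q_x$.

The $Q_x$ cover $M\setminus M'$. So $M'$ is obtained from $M$ by replacing each of these disjoint modules by its trace on $M'$. The trace is always a sibling, and it is an isomorphic copy unless $Q_x$ is a bad loose part. ∎

*Proof of Theorem 1.1.* If $\operatorname{sib}(M)$ is finite, no loose part is bad by (6.1). Lemma 6.2 then gives $\operatorname{sib}(M)=1$, proving (1).

Suppose $M$ is countable and $\operatorname{sib}(M)<2^{\aleph_0}$. Let $Q_1,\dots,Q_r$ be its bad loose parts, which are finite in number by Lemma 6.1. Lemmas 6.2 and 5.2(d) give (3). By (6.1),
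$$\operatorname{sib}(M)\le\prod_{i=1}^r\operatorname{sib}(Q_i)\le\aleph_0.$$
A countable structure has at most $2^{\aleph_0}$ siblings, so this and (1) give (2). ∎

## 7. Graphs

*Proof of Theorem 1.2.* A countable graph partitioned into finitely many basic modules has only countably many induced subgraphs up to isomorphism. This proves the first assertion.

Conversely, let $G$ be a countable cograph with $\operatorname{sib}(G)<2^{\aleph_0}$. We use two known results.

* Every infinite sequence of countable cographs has an infinite subsequence that is increasing under embeddability (Thomassé [11]).
* A countably infinite connected cograph with connected complement has $2^{\aleph_0}$ siblings [6, Theorem 2.5].

By the second result and Lemma 4.2(d), every infinite strong module of $G$ is a constant node. By the first, such a node has only finitely many non-recurrent children. The first result and Lemma 4.2(a) also exclude an infinite strictly decreasing sequence of strong modules.

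Form a rooted tree starting from $G$. The successors of an infinite member are its non-recurrent children, and finite members have no successors. This tree is finitely branching and has no infinite branch, so it is finite. Its finite members, together with the nonempty sets $U(A)$ for its infinite members $A$, partition $G$ into finitely many modules. They are basic by Lemma 5.2(d). ∎

*Proof of Theorem 1.3.* If all siblings of $G$ are connected, there is nothing to prove. Suppose some sibling is disconnected. By Lemma 4.2(b), $G$ is not tame, so $\operatorname{sib}(G)\ge2^{\aleph_0}$.

The graph $G$ embeds in one component of that sibling. Hence $G\oplus K_1\le G$, where $\oplus$ is disjoint union. Let $f$ be a self-embedding of $G\oplus K_1$ with image in the strong module $G$. Since $f^{-1}(G)\ne G$, Lemma 2.3(c) gives $S(fG)\subsetneq G$. As $G$ is connected, some vertex of $G$ outside the module $S(fG)$ is adjacent to all of it.

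Write $X^+$ for the graph obtained from $X$ by adding a vertex adjacent to everything. We have shown that $G^+\le G$. So $X^+$ is a connected sibling of $G$ for every sibling $X$. Moreover, $X^+$ determines $X$ up to isomorphism, since any two vertices adjacent to all others are exchanged by an automorphism. Thus $G$ has exactly $\operatorname{sib}(G)$ connected siblings. ∎
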